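# A short proof of the bilinear bi-parameter representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li, Martikainen and Vuorinen that a bilinear bi-parameter singular integral satisfying $T1$ assumptions is an average of dyadic shifts, partial paraproducts and full paraproducts. The representation is the tensor square of a one-parameter Haar expansion that has only two kinds of terms. No a priori boundedness is assumed. We also deduce the estimates in the full range of exponents, including the weighted and mixed-norm ones, by an argument common to all the model operators.

## 1. Introduction

### Dyadic representation theorems

A singular integral is given by a kernel away from the diagonal. It is a Calderón–Zygmund operator (CZO) if it also satisfies testing conditions of $T1$ type. Hytönen [Hy] showed that linear CZOs are averages of dyadic model operators (DMOs) over random grids. Martikainen [Ma] proved this for bi-parameter operators, and Li, Martikainen, Ou and Vuorinen [LMOV] for bilinear ones. The bilinear bi-parameter theory of Li, Martikainen and Vuorinen [LMV1] rests on the following theorem, stated there with $\delta=\alpha/2$. The definitions are in Sections 2–4.

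**1.1. Theorem.** *Let $T$ be a bilinear bi-parameter CZO on $\mathbb R^n\times\mathbb R^m$ with kernel exponent $\alpha\in(0,1]$, and let $0<\delta<\alpha$. Then $T$ extends boundedly to $L^3\times L^3\to L^{3/2}$, and for $f_1,f_2,f_3\in L^3$*
$$
\langle T(f_1,f_2),f_3\rangle=C_T\,\mathbb E_\omega\sum_{k,k'\in\mathbb Z_+^3}2^{-\delta\max k_i}\,2^{-\delta\max k_i'}\sum_\nu U^\omega_{k,k',\nu}(f_1,f_2,f_3).
$$
*Here $C_T\lesssim1$, the index $\nu$ runs over a fixed finite set, and $U^\omega_{k,k',\nu}$ is a DMO of complexity $(k,k')$ in the grid $\mathcal D_\omega$. It is a shift, a partial paraproduct (only if $k=0$ or $k'=0$), or a full paraproduct (only if $k=k'=0$).*

### Boundedness properties of $T$

We also prove the main boundedness theorem of [LMV1].

**1.2. Theorem.** *Let $T$ be a bilinear bi-parameter CZO and let $f_1,f_2$ be bounded with compact support.*

1. *If $1<p,q\le\infty$ and $1/r=1/p+1/q>0$, then $\|T(f_1,f_2)\|_{L^r}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q}$.*
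2. *If also $p,q<\infty$, and $w_1\in A_p$, $w_2\in A_q$ are bi-parameter weights, then*
$$\|T(f_1,f_2)\|_{L^r(w_1^{r/p}w_2^{r/q})}\lesssim\|f_1\|_{L^p(w_1)}\|f_2\|_{L^q(w_2)}.$$
3. *Let $1<p_i,q_i\le\infty$ and $1/r_i=1/p_i+1/q_i>0$ for $i=1,2$, with $p_1,q_1<\infty$ if $r_2<1$. Then*
$$\|T(f_1,f_2)\|_{L^{r_1}(\mathbb R^n;L^{r_2}(\mathbb R^m))}\lesssim\|f_1\|_{L^{p_1}(L^{p_2})}\|f_2\|_{L^{q_1}(L^{q_2})}.$$

In [LMV1], part 2 and part 3 are stated for operators free of full paraproducts. That restriction was removed in [ALMV] and [LMV2]. We do not treat the commutator results of [LMV1].

### Earlier proofs and methodology

The proof in [LMV1] splits the form into nine main terms, each of these into four, and each of those into nine according to the positions of the cubes. Paraproducts are then reassembled from pieces of different terms.

The most economical earlier proof that we know is due to Airta, Martikainen and Vuorinen [AMV], following Figiel [Fi] and Grau de la Herrán and Hytönen [GH]. It covers multilinear operators and Dini-type kernels, which we do not consider. It divides the form into main terms and a remainder, and represents $T$ using *modified* shifts and partial paraproducts. A second decomposition turns these into the standard DMOs of Theorem 1.1.

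We need neither the case analysis of [LMV1] nor the intermediate operators of [AMV]. Opposite a Haar function $h_I$ stands a function $H$ of the other two variables. We expand it in Haar functions $g$ of those two variables and write
$$
H=\langle H\rangle_{I\times I}+\sum_g\langle H,g\rangle\big(g-\langle g\rangle_{I\times I}\big).
$$
The first term is a paraproduct term. In the sum, the correction falls on the function to which $T$ is applied. The coefficients $\langle H,g\rangle$ are untouched, so they are already those of a standard shift. Moreover, $g-\langle g\rangle_{I\times I}$ vanishes around $I\times I$ for nested and separated cubes alike, so one estimate serves both. The identity does not involve $T$. We use it in each parameter and multiply out, and the four products are the shifts, the two kinds of partial paraproducts, and the full paraproducts.

Several ingredients are borrowed.

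- Telescoping at equal scales and subtracting averages appear in [Fi, GH, AMV]. A related subtraction is used for wavelets in [DWW].
- Good cubes come from [NTV, Hy]. The way we insert them, and our two-variable Haar functions, come from [LMOV].
- Working first at a finite scale to avoid a priori boundedness goes back to Hytönen; see [GH].
- Sections 6 and 7 use hybrid square-maximal functions as in [MPTT], a distributional inequality in the style of [FS2], and the stopping argument of [CDO, LMOV].

Theorem 1.1 is proved in Section 5, using the $L^3$ bound for DMOs from Section 6. Section 7 is needed only for Theorem 1.2.

## 2. Basic definitions and results

### Dyadic notation

The letter $d$ stands for $n$ or $m$. Cubes are half-open and axis-parallel. A cube $I$ has centre $c_I$ and side length $\ell(I)$, its concentric dilates are $\lambda I$, and its dyadic ancestors are $I^{(k)}$. A rectangle is a product of a cube in $\mathbb R^n$ and a cube in $\mathbb R^m$. Averages are written $\langle f\rangle_I$. Implicit constants may depend on dimensions, exponents, weight characteristics and the constants in the assumptions on $T$.

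We write $h_I^0=|I|^{-1/2}1_I$, and $h_I$ for any of the $2^d-1$ cancellative $L^2$-normalised Haar functions on $I$. Sums over $I$ include the sum over this choice. In a given grid, $E_\ell$ averages over the cubes of side $\ell$, and
$$
\Delta_\ell=E_{\ell/2}-E_\ell,\qquad \Delta_I=1_I\Delta_{\ell(I)},\qquad\Delta_{K,k}=\sum_{I^{(k)}=K}\Delta_I .
$$
The uncentred maximal function is $M$; on $\mathbb R^{n+m}$ it is taken over rectangles. An index $1$ or $2$, as in $M^1$, $\Delta_I^2$ or $\langle f,h\rangle_1$, shows the variable in which an operation acts.

### Random grids

Let $\omega^j$, $j\in\mathbb Z$, be independent and uniformly distributed in $\{0,1\}^d$. The random grid consists of the cubes
$$I=I_0+\sum_{2^{-j}<\ell(I_0)}2^{-j}\omega^j,$$
where $I_0$ is a standard dyadic cube. The grid $\mathcal D_\omega$ is the product of independent random grids in $\mathbb R^n$ and $\mathbb R^m$.

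Put $\gamma=(\alpha-\delta)/(2d+\alpha)$. Call $I$ *good* if
$$
\operatorname{dist}(I,\partial I^{(k)})\ge2^{k(1-\gamma)}\ell(I)\qquad\text{for all }k\ge k_0 .
$$
The position of $I$ in $I^{(k)}$ is uniformly distributed, so the condition for a given $k$ fails with probability at most $4d\,2^{-k\gamma}$. Fix $k_0$ so that these probabilities sum to at most $1/2$. Set
$$\chi_I=1_{\{I\text{ good}\}}/\mathbb P(I\text{ good}).$$
Then $0\le\chi_I\le2$, $\mathbb E\chi_I=1$, and $\chi_I$ depends only on the $\omega^j$ with $2^{-j}\ge\ell(I)$.

### Weights and BMO

The classes $A_p$ are defined by cubes on $\mathbb R^n$ and by rectangles on $\mathbb R^{n+m}$, and $A_\infty=\bigcup_pA_p$. A sequence indexed by dyadic rectangles is *Carleson* if $\sum_{R\subset\Omega}|a_R|^2\lesssim|\Omega|$ for every union $\Omega$ of such rectangles. Membership of $b$ in $\mathrm{BMO}_{\rm prod}$ means that $\langle b,h_I\otimes h_J\rangle$ is Carleson, uniformly over all product grids.

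We quote the following classical facts.

**(F1)** If $1<p<\infty$ and $w\in A_p(\mathbb R^n\times\mathbb R^m)$, then $M^1$, $M^2$, $M$ and the dyadic square functions formed with $\Delta_I^1$, $\Delta_J^2$ or $\Delta_I^1\Delta_J^2$ are bounded on $L^p(w)$; see e.g. [HPW]. Also, $M$ is bounded on $L^2(\ell^4)$, by iterating [FS1].

**(F2)** Dyadic product $H^1$–BMO duality [Be, CF]: if $(a_R)$ is Carleson and $c_R\ge0$, then
$$\sum_R|a_R||R|^{1/2}c_R\lesssim\int\Big(\sum_Rc_R^21_R\Big)^{1/2}.$$

**(F3)** Extrapolation [CMP2], for cubes or rectangles: if a family of pairs $(f,g)$ satisfies $\|f\|_{L^p(w)}\lesssim\|g\|_{L^p(w)}$ for one $p\in(1,\infty)$ and all $w\in A_p$, then it does so for every $p\in(1,\infty)$ and all $w\in A_p$.

**(F4)** $A_\infty$ extrapolation [CMP1]: if that inequality holds for one $p\in(0,\infty)$ and all $w\in A_\infty(\mathbb R^n)$, then it holds for every $p\in(0,\infty)$ and all such $w$.

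## 3. Bilinear bi-parameter CZOs

We write the assumptions of [LMV1] in a form symmetric in the three slots. Let $\mathscr F_d$ be the span of the indicators of cubes in $\mathbb R^d$. The operator $T$ is initially defined on $\mathscr F\times\mathscr F$, where $\mathscr F=\mathscr F_n\otimes\mathscr F_m$. For $F=u_1\otimes u_2\otimes u_3$ with $u_i\in\mathscr F_n$, and $G=v_1\otimes v_2\otimes v_3$ with $v_i\in\mathscr F_m$, put
$$
\Lambda(F,G)=\langle T(u_1\otimes v_1,u_2\otimes v_2),u_3\otimes v_3\rangle,
$$
and extend bilinearly. If $a$ is a function on $\mathbb R^d$ and $g$ is a function on $\mathbb R^{2d}$, then $a\otimes_sg$ has $a$ in slot $s\in\{1,2,3\}$ and $g$ in the other two.

An *atom* on $I$ is an $a\in\mathscr F_d$ with $|a|\le1_I$ and $\int a=0$. A *diagonal function* on $I$ is $b\otimes_s1_{I\times I}$, where $b=1_I$ or $b$ is an atom on $I$. It is *plain* if $b=1_I$. A tensor $u_1\otimes u_2\otimes u_3$ is *separated* if two of its factors have disjoint supports.

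For $y\in(\mathbb R^d)^3$ let $\rho(y)=\max|y_i-y_j|$. For a kernel $\mathcal K$ on $(\mathbb R^d)^3$, let $\|\mathcal K\|$ be the least $C$ with
$$
|\mathcal K(y)|\le C\rho(y)^{-2d},\qquad|\mathcal K(y)-\mathcal K(\bar y)|\le C|y_s-\bar y_s|^\alpha\rho(y)^{-2d-\alpha}.
$$
Here $\bar y$ differs from $y$ only in one slot $s$, and $|y_s-\bar y_s|\le\frac12\max_i|y_s-y_i|$.

**3.1. Definition.** $T$ is a *bilinear bi-parameter CZO* if the following hold.

**(A1) Adjoints.** For all $s,t,g,g'$, the form $(a,a')\mapsto\Lambda(a\otimes_sg,a'\otimes_tg')$ is the integral of $a\otimes a'$ against a locally integrable function. The nine pairs $(s,t)$ correspond to $T$, its adjoints and its partial adjoints.

**(A2) Full kernel.** If $F$ and $G$ are separated, then $\Lambda(F,G)=\iint\mathcal K(y,z)F(y)G(z)$, where, with $\bar y$ as above,
$$\|\mathcal K(y,\cdot)\|\lesssim\rho(y)^{-2n},\qquad\|\mathcal K(y,\cdot)-\mathcal K(\bar y,\cdot)\|\lesssim|y_s-\bar y_s|^\alpha\rho(y)^{-2n-\alpha}.$$
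These are the size, Hölder and mixed estimates.

**(A3) Partial kernels.** If $G$ is diagonal on $J$, there is a kernel with $\|\mathcal K_G\|\lesssim|J|$ such that $\Lambda(F,G)=\int\mathcal K_GF$ for all separated $F$. The same holds with the parameters interchanged.

**(A4) Weak boundedness and diagonal BMO.** If $F$ and $G$ are diagonal on $I$ and $J$, and at least one of them is plain, then $|\Lambda(F,G)|\lesssim|I||J|$.

**(A5) Product BMO.** For all $s,t$, the numbers $\Lambda(h_I\otimes_s1,h_J\otimes_t1)$ are Carleson, uniformly over all product grids.

The numbers in (A5) are the usual pairings $\langle S(1,1),h_I\otimes h_J\rangle$, where $S$ is one of the nine operators in (A1). They are limits of the pairings with $1$ truncated to large cubes; Lemma 5.2 shows that the limits exist.

## 4. DMOs: shifts, partial paraproducts and full paraproducts

In a grid of $\mathbb R^d$ we use two kinds of families of tensors $\varphi_\iota=\varphi_\iota^1\otimes\varphi_\iota^2\otimes\varphi_\iota^3$. Each index $\iota$ has a *top cube* $K$.

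- A *shift family* of complexity $k\in\mathbb Z_+^3$ has indices $\iota=(K,I_1,I_2,I_3)$ with $I_i^{(k_i)}=K$. We have $\varphi^i_\iota=h^0_{I_i}$ in one fixed slot and $\varphi_\iota^i=h_{I_i}$ in the other two. Put $N_\iota=|K|^{-2}\prod_i|I_i|^{1/2}$.
- A *paraproduct family* has complexity $0$ and indices $\iota=K$. We have $\varphi_K^i=h_K$ in one fixed slot and $\varphi^i_K=1_K/|K|$ in the other two.

Take a family $(\varphi_\iota)$ in $\mathbb R^n$ and a family $(\psi_\jmath)$ in $\mathbb R^m$, with top cubes $K$ and $V$ and complexities $k$ and $k'$. A DMO of complexity $(k,k')$ is a form
$$
U(f_1,f_2,f_3)=\sum_{\iota,\jmath}a_{\iota,\jmath}\prod_{i=1}^3\langle f_i,\varphi_\iota^i\otimes\psi_\jmath^i\rangle\tag{4.1}
$$
of one of the following types.

- *Shift:* both are shift families, and $|a_{\iota,\jmath}|\le N_\iota N_\jmath$.
- *Partial paraproduct:* only the first is a shift family, and $a_{\iota,V}=\langle b_\iota,h_V\rangle$ with $\|b_\iota\|_{\mathrm{BMO}(\mathbb R^m)}\le N_\iota$; or the same with the parameters interchanged.
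- *Full paraproduct:* both are paraproduct families, and $a_{K,V}=\langle b,h_K\otimes h_V\rangle$ with $\|b\|_{\mathrm{BMO}_{\rm prod}}\le1$.

## 5. The representation theorem

### Testing the form

For a cube $I\subset\mathbb R^d$ and a function $g$ on $\mathbb R^{2d}$, put
$$
[g]_I=\int_{\mathbb R^{2d}}\frac{\ell(I)^\alpha\,|g(y)|}{(\ell(I)+|y-(c_I,c_I)|)^{2d+\alpha}}\,dy\lesssim\|g\|_\infty .
$$
Let $\kappa=2(n+m)+1$. We use two kinds of *test functions* $A$ on $I$, each with a size $W(A)$.

- *Near:* $A=b\otimes_s1_{I_1\times I_2}$, where $b$ is $1_I$ or an atom on $I$, and $I_1,I_2$ are translates of $I$ by vectors in $\ell(I)\mathbb Z^d$. Here $W(A)=|I|$.
- *Far:* $A=a\otimes_s(g_1\otimes g_2)$, where $a$ is an atom on $I$, $g_1,g_2\in\mathscr F_d$, and one of $g_1,g_2$ vanishes on $\kappa I$. Here $W(A)=|I|\,[g_1\otimes g_2]_I$.

**5.1. Lemma.** *Test functions $A$ and $B$ satisfy $|\Lambda(A,B)|\lesssim W(A)W(B)$, unless both are diagonal and neither is plain.*

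*Proof.* A non-diagonal test function $A$ is separated. (If supports are taken closed and two cubes touch, shrink one of them, and pass to the limit by (A1) and dominated convergence.) We claim that such an $A$ satisfies
$$\Big|\int\mathcal KA\Big|\lesssim\|\mathcal K\|\,W(A)$$
for every kernel $\mathcal K$ on $(\mathbb R^d)^3$.

If $A$ is near, say with $I_1\ne I$, integrate the size bound over the third variable. This leaves $\int_I\int_{I_1}|x-y|^{-d}\,dy\,dx\lesssim|I|$. If $A$ is far, subtract from $\mathcal K$ its value at $y_s=c_I$, using $\int a=0$. On the support of $A$ we have $\max_i|y_s-y_i|\ge2|y_s-c_I|$ and $\rho(y)\gtrsim\ell(I)+\max_i|y_i-c_I|$. So the Hölder bound gives the claim.

If $A$ and $B$ are both diagonal, use (A4). If exactly one is diagonal, use (A3) and the claim. If neither is, (A2) and the claim show that $y\mapsto\int\mathcal K(y,z)B(z)\,dz$ is a kernel of norm $\lesssim W(B)$. Apply the claim once more. ∎

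An *$I$-tile* is a product of two translates of a child of $I$ by vectors in $\frac12\ell(I)\mathbb Z^d$. A bounded function on $\mathbb R^{2d}$ is *$I$-simple* if it is constant on every $I$-tile.

**5.2. Lemma.** *Let $g$ be $I$-simple and let $g'$ be $J$-simple. Define $\Lambda(h_I\otimes_sg,h_J\otimes_tg')$ by expanding $g$ and $g'$ over the tiles. The series converges absolutely, and*
$$
|\Lambda(h_I\otimes_sg,h_J\otimes_tg')|\lesssim|I|^{1/2}[g]_I\,|J|^{1/2}[g']_J.\tag{5.3}
$$
*Moreover, there is a function $b$ such that, for all cubes $J$,*
$$
\Lambda(h_I\otimes_sg,h_J\otimes_t1)=\langle b,h_J\rangle,\qquad\|b\|_{\mathrm{BMO}(\mathbb R^m)}\lesssim|I|^{1/2}[g]_I.\tag{5.4}
$$
*The same holds with the parameters interchanged.*

*Proof.* By summation it suffices to take $g=1_Q$ for a tile $Q$, and likewise for $g'$. If $Q\not\subset\kappa I\times\kappa I$, then $|I|^{1/2}h_I\otimes_s1_Q$ is a far test function. Otherwise $[1_Q]_I\sim1$, and it is a signed sum of the near functions $1_{I'}\otimes_s1_Q$ over the children $I'$ of $I$. These contain no atoms. In both cases Lemma 5.1 gives
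$$
|\Lambda(h_I\otimes_s1_Q,B)|\lesssim\sigma W(B),\qquad\sigma=|I|^{1/2}[1_Q]_I,\tag{5.5}
$$
for *every* test function $B$. The same splitting in the second parameter proves (5.3).

For a cube $P\subset\mathbb R^m$, (A1) gives $b_P\in L^1_{\rm loc}$ with $\langle b_P,a\rangle=\Lambda(h_I\otimes_s1_Q,a\otimes_t1_{P\times P})$. Let $a$ be an atom on $J$, and let $P\supset\kappa J$. The identity
$$1_{P\times P}=1_{\kappa J\times\kappa J}+1_{P\setminus\kappa J}\otimes1_P+1_{\kappa J}\otimes1_{P\setminus\kappa J}$$
splits $a\otimes_t1_{P\times P}$ into $\kappa^{2m}$ near functions and two far ones. Hence $|\langle b_P,a\rangle|\lesssim\sigma|J|$ by (5.5).

If $P,P'\supset\lambda J$ with $\lambda\ge\kappa$, then $a\otimes_t(1_{P\times P}-1_{P'\times P'})$ is a sum of two far functions of size $\lesssim\lambda^{-\alpha}|J|$. Hence $|\langle b_P-b_{P'},a\rangle|\lesssim\lambda^{-\alpha}\sigma|J|$.

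Atoms on $J$ norm $L^1(J)$ modulo constants. So, as $P\uparrow\mathbb R^m$, the functions $b_P$ converge in $L^1_{\rm loc}$ modulo constants to some $b$ with $\|b\|_{\rm BMO}\lesssim\sigma$. Taking $P=\lambda J$ with odd $\lambda\to\infty$ gives (5.4). ∎

### A one-parameter expansion

Fix a grid in $\mathbb R^d$ and a scale $\varepsilon\in2^{\mathbb Z}$. Let $u_1,u_2,u_3$ be compactly supported and constant on the cubes of side $\varepsilon$. Put $F=u_1\otimes u_2\otimes u_3$ and $F^s=\bigotimes_{i\ne s}u_i$. For $\ell(I)=\ell$ define the $I$-simple functions
$$
F_I^1=E_{\ell/2}u_2\otimes E_{\ell/2}u_3,\qquad F_I^2=E_\ell u_1\otimes E_{\ell/2}u_3,\qquad F_I^3=E_\ell u_1\otimes E_\ell u_2 .
$$
Telescoping $E_{\ell/2}^{\otimes3}-E_\ell^{\otimes3}$ one slot at a time gives, for $\ell_0>\varepsilon$,
$$
F=E_{\ell_0}^{\otimes3}F+\sum_{s=1}^3\ \sum_{\varepsilon<\ell(I)\le\ell_0}\langle u_s,h_I\rangle\,h_I\otimes_sF_I^s.\tag{5.6}
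$$

Next we telescope $F_I^s$, using
$$E_{\ell'/2}^{\otimes2}-E_{\ell'}^{\otimes2}=\Delta_{\ell'}\otimes E_{\ell'/2}+E_{\ell'}\otimes\Delta_{\ell'}.$$
The two terms on the right are the orthogonal projections onto the functions
$$
h_{L_1}\otimes h_{L_2}^0,\quad\ell(L_1)=2\ell(L_2)=\ell',\qquad\text{and}\qquad h_{L_1}^0\otimes h_{L_2},\quad\ell(L_1)=\ell(L_2)=\ell'.
$$
Let $\mathcal G_I^s$ contain all these functions with $\ell'>\ell(I)$. At $\ell'=\ell(I)$, include both kinds if $s=1$, the second kind if $s=2$, and neither if $s=3$. Then $F_I^s=\sum_{g\in\mathcal G^s_I}\langle F^s,g\rangle g$. The series converges uniformly, because $\sum_g|\langle F^s,g\rangle|\|g\|_\infty\lesssim\ell(I)^{-2d}\|F^s\|_1$. Subtracting the averages over $I\times I$, we obtain
$$
F_I^s=\langle F^s\rangle_{I\times I}+\widetilde F_I^s,\qquad\widetilde F_I^s=\sum_{g\in\mathcal G_I^s}\langle F^s,g\rangle\,\tilde g,\qquad\tilde g=g-\langle g\rangle_{I\times I}.\tag{5.7}
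$$
Also, uniformly in the grid,
$$
\sum_{s,\,I}|\langle u_s,h_I\rangle|\,|I|^{1/2}\sum_{g\in\mathcal G_I^s}|\langle F^s,g\rangle|\,\|g\|_\infty\lesssim\varepsilon^{-2d}\|F\|_1.\tag{5.8}
$$

Each tensor $h_I\otimes_sg$ has exactly two cancellative factors, as a shift requires. The next lemma supplies its top cube and its normalisation.

**5.9. Lemma.** *Let $I$ be good and $g\in\mathcal G_I^s$. The three cubes of $h_I\otimes_sg$ have a smallest common ancestor $K$. If $\iota$ and $k$ are the resulting shift index and complexity, then*
$$|I|^{1/2}[\tilde g]_I\lesssim2^{-\delta\max k_i}N_\iota .$$

*Proof.* By goodness the ancestors of $I$ exhaust $\mathbb R^d$, so $K=I^{(j)}$ exists. We have $\max k_i\le j+1$ and $\|g\|_1=|L_1|^{1/2}|L_2|^{1/2}$. So we must show that
$$[\tilde g]_I\lesssim2^{-\delta j}\|g\|_1|K|^{-2}.$$
If $j\le k_0$, all the cubes have comparable size, and $[\tilde g]_I\lesssim\|g\|_\infty$ suffices.

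Let $j>k_0$ and $K'=I^{(j-1)}$. By goodness, $D=\operatorname{dist}(I,\partial K')\gtrsim2^{j(1-\gamma)}\ell(I)$.

If $L_1$ or $L_2$ equals $K$, then $g$ is constant on $K'\times K'$, so $\tilde g$ vanishes there. Since $|\tilde g|\lesssim|K|^{-1}\sim\|g\|_1|K|^{-2}$,
$$[\tilde g]_I\lesssim\|g\|_1|K|^{-2}(\ell(I)/D)^\alpha\lesssim2^{-j\alpha(1-\gamma)}\|g\|_1|K|^{-2}.$$
Otherwise the minimality of $K$ forces $L_1$ or $L_2$ to be disjoint from $K'$. Then $\tilde g=g$ again vanishes on $K'\times K'$, and
$$[\tilde g]_I\le\|g\|_1\,\ell(I)^\alpha D^{-2d-\alpha}\lesssim2^{-j(\alpha-\gamma(2d+\alpha))}\|g\|_1|K|^{-2}.$$
Finally, $\alpha(1-\gamma)\ge\alpha-\gamma(2d+\alpha)=\delta$. ∎

### Proof of Theorem 1.1

**Expanding both parameters.** Fix $\varepsilon$ and freeze, in both parameters, the $\omega^j$ with $2^{-j}<\varepsilon$. This fixes the cubes of side $\varepsilon$. Let $\mathbb E_\varepsilon$ be the expectation over the remaining $\omega^j$. Let $f_i=u_i\otimes v_i$, where $u_i$ and $v_i$ are compactly supported and constant on these cubes, and put $F=\bigotimes u_i$ and $G=\bigotimes v_i$.

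The function $E_{\ell_0}^{\otimes3}F$ is a combination of near test functions without atoms. They have size $\ell_0^n$, and the moduli of their coefficients sum to at most $\ell_0^{-3n}\|F\|_1$. The function $G$ is a fixed finite combination of near test functions. So Lemma 5.1 gives $\Lambda(E_{\ell_0}^{\otimes3}F,G)\to0$ as $\ell_0\to\infty$. The same argument applies in the second parameter, with $h_I\otimes_sF_I^s$ fixed in the first. Using (5.6) twice, we get for every choice of the remaining $\omega^j$
$$
\Lambda(F,G)=\sum_{s,t}\sum_{I,J}\langle u_s,h_I\rangle\langle v_t,h_J\rangle\,\Lambda(h_I\otimes_sF_I^s,\;h_J\otimes_tG_J^t).\tag{5.10}
$$
Only cubes with $\ell(I),\ell(J)>\varepsilon$ contribute. By (5.3) and (5.8), this series and those below converge absolutely, with bounds uniform in $\omega$.

**Adding goodness.** Index $I$ and $J$ by standard cubes and apply $\mathbb E_\varepsilon$ term by term. The objects $h_I$, $\langle F^s\rangle_{I\times I}$ and $\widetilde F_I^s$ depend only on the $\omega^j$ with $2^{-j}<\ell(I)$. The variable $\chi_I$ has mean one and depends only on the other $\omega^j$, none of which is frozen. By independence, the expectation is unchanged if we replace
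$$F_I^s\quad\text{by}\quad\langle F^s\rangle_{I\times I}+\chi_I\widetilde F_I^s,$$
and make the same replacement in $G_J^t$.

**Multiplying out.** Now insert the series (5.7). In the first parameter there are two kinds of indices $\iota$, to each of which we attach a pair $\varphi_\iota,\Phi_\iota$:

| index $\iota$ | $\varphi_\iota$ | $\Phi_\iota$ |
|---|---|---|
| paraproduct: $(s,I)$ | $h_I\otimes_s\lvert I\rvert^{-2}1_{I\times I}$ | $h_I\otimes_s1$ |
| shift: $(s,I,g)$ with $I$ good, $g\in\mathcal G_I^s$ | $h_I\otimes_sg$ | $\chi_I\,h_I\otimes_s\tilde g$ |

Define $\psi_\jmath,\Psi_\jmath$ in the same way in the second parameter. Then (5.10) becomes
$$
\langle T(f_1,f_2),f_3\rangle=\mathbb E_\varepsilon\,\mathcal U_\omega(f),\qquad\mathcal U_\omega(f)=\sum_{\iota,\jmath}\Lambda(\Phi_\iota,\Psi_\jmath)\prod_{i=1}^3\langle f_i,\varphi_\iota^i\otimes\psi_\jmath^i\rangle.\tag{5.11}
$$
Here $I$ and $J$ may run over all scales, since the added terms vanish. Thus the form $\mathcal U_\omega$ does not depend on $\varepsilon$. By linearity, (5.11) holds for all compactly supported $f_i$ that are constant on the products of the cubes of side $\varepsilon$.

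Sort the indices by kind, by $s$, by the slot of $h^0$, by the choice of Haar functions, and by complexity. Each class lies in one family of Section 4, and there are boundedly many classes of each complexity. Missing indices get the coefficient zero. The coefficients have the required bounds:

- For two shift indices, (5.3) and Lemma 5.9 give $|\Lambda(\Phi_\iota,\Psi_\jmath)|\lesssim2^{-\delta\max k_i}N_\iota\,2^{-\delta\max k'_i}N_\jmath$.
- For a shift index $\iota$ and a paraproduct index $(t,J)$, (5.4) and Lemma 5.9 give $\Lambda(\Phi_\iota,\Psi_\jmath)=\langle b_\iota,h_J\rangle$ with $\|b_\iota\|_{\rm BMO}\lesssim2^{-\delta\max k_i}N_\iota$. The opposite case is symmetric.
- For two paraproduct indices, the coefficients are those of (A5).

So $\mathcal U_\omega$ is the sum of DMOs displayed in the theorem. By (6.2) below,
$$|\mathcal U_\omega(f)|\lesssim\prod_i\|f_i\|_{L^3}\quad\text{uniformly in }\omega.$$

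**Removing the scale $\varepsilon$.** First freeze the small-scale $\omega^j$ to be $0$. Then (5.11) gives $|\langle T(f_1,f_2),f_3\rangle|\lesssim\prod\|f_i\|_{L^3}$ for all compactly supported standard dyadic step functions. Every function in $\mathscr F$ is an a.e. limit of such functions with a common bound and a common compact support. By (A1) we may pass to the limit in one slot at a time. Hence the bound holds on $\mathscr F$, and $T$ extends to $L^3\times L^3$. In particular, the coefficients in (5.11) are measurable functions of the whole of $\omega$, since $\Lambda$ now depends continuously on the positions of the cubes.

Finally, let $f_i\in L^3$ have compact support, and put $f_i^\varepsilon=E^1_\varepsilon E^2_\varepsilon f_i$ in the grid $\mathcal D_\omega$. This function depends only on the frozen $\omega^j$. Integrating (5.11) over them gives
$$\mathbb E_\omega\langle T(f_1^\varepsilon,f_2^\varepsilon),f_3^\varepsilon\rangle=\mathbb E_\omega\,\mathcal U_\omega(f^\varepsilon).$$
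For every $\omega$ we have $f_i^\varepsilon\to f_i$ in $L^3$ as $\varepsilon\to0$, and $\|f_i^\varepsilon\|_{L^3}\le\|f_i\|_{L^3}$. Dominated convergence and density finish the proof. ∎

## 6. Boundedness results for DMOs

This section is independent of Section 5. For Theorem 1.1 only the case $X=\mathbb R^{n+m}$ below is needed.

**6.1. Proposition.** *For each DMO $U$ there are operators $H_1,H_2,H_3$, depending only on its two families, with the following properties.*

1. *They are bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$, uniformly in the grid and the complexity.*
2. *Let $X$ be measurable. The sum of the moduli of those terms of (4.1) whose top rectangle $R=K\times V$ satisfies $|R\cap X|\ge|R|/2$ is $\lesssim\int_XH_1f_1\,H_2f_2\,H_3f_3$.*

In particular, (4.1) converges absolutely on $L^3$, and
$$
|U(f_1,f_2,f_3)|\lesssim\prod_i\|f_i\|_{L^3}.\tag{6.2}
$$

*Proof.* By symmetry, assume that a partial paraproduct has its shift family in $\mathbb R^n$. If $\varphi^i$ is cancellative, let $e_i=2$ and associate $\Delta^1_{K,k_i}$ to $K$. Otherwise let $e_i=\infty$ and associate the identity to $K$. Define $e_i'$ and an operator associated to $V$ in the same way from $\psi^i$. Let $D^i_{K,V}$ be the product of the two operators. Replacing $f_i$ by $D_{K,V}^if_i$ does not change the terms with top rectangle $K\times V$. Put
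$$
H_{i,K}f=\|M^2D_{K,V}^if\|_{\ell^{e_i'}(V)},\qquad H_if=\|M^1H_{i,K}f\|_{\ell^{e_i}(K)} .
$$
Each $\ell^\infty$ norm here is taken of a constant sequence, and each $\ell^2$ norm commutes with the $L^2(w)$ norm. So (F1) gives property 1 for $p=2$, and (F3) gives it for all $p$.

For $I\subset K$ let $c_{I,V}^i=\langle|D_{K,V}^if_i|\rangle_{I\times V}$. Minkowski's inequality gives
$$
\|1_V(x_2)c_{I,V}^i\|_{\ell^{e_i'}(V)}\le\langle H_{i,K}f_i(\cdot,x_2)\rangle_I,\qquad\text{so}\qquad\big\|\|1_{K\times V}c_{K,V}^i\|_{\ell^{e_i'}(V)}\big\|_{\ell^{e_i}(K)}\le H_if_i.\tag{6.3}
$$
From now on $R$ runs only over rectangles with $|R\cap X|\ge|R|/2$. For these, $1_R\le2M1_{R\cap X}$. Applying the $L^2(\ell^4)$ bound of (F1) to the functions $c_R^{1/2}1_{R\cap X}$, we can localise (F2):
$$
\sum_R|a_R||R|^{1/2}c_R\lesssim\int_X\Big(\sum_Rc_R^21_R\Big)^{1/2}\qquad\text{if }(a_R)\text{ is Carleson}.\tag{6.4}
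$$
Note that $\sum_i1/e_i$ equals $1$ for a shift family and $1/2$ for a paraproduct family. The same holds for the $e_i'$.

*Shifts.* The terms with top rectangle $R=K\times V$ sum to at most
$$|R|\prod_ic^i_{K,V}\le2\int_X1_R\prod_ic^i_{K,V}.$$
Apply Hölder's inequality in $V$ and in $K$, and then (6.3).

*Full paraproducts.* The term with top rectangle $R$ is at most $|a_{K,V}||R|^{1/2}\prod_ic_{K,V}^i$. Apply (6.4), Hölder's inequality and (6.3).

*Partial paraproducts.* Fix $\iota=(K,I_1,I_2,I_3)$. The term $(\iota,V)$ is at most $|a_{\iota,V}||V|^{1/2}\prod_i|I_i|^{1/2}c^i_{I_i,V}$. By the John–Nirenberg inequality, the numbers $|K|^{1/2}a_{\iota,V}/N_\iota$ form a Carleson sequence on the rectangles $K\times V$ with this $K$. So (6.4), Hölder's inequality and (6.3) bound the sum over $V$ by a constant times
$$\int_X1_K(x_1)\prod_i\frac{|I_i|}{|K|}\langle H_{i,K}f_i(\cdot,x_2)\rangle_{I_i}\,dx .$$
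Summing over $I_1,I_2,I_3$ gives at most $\int_X\prod_iM^1H_{i,K}f_i$. Apply Hölder's inequality in $K$. ∎

## 7. Weighted, quasi-Banach and mixed-norm estimates for CZOs

Write Theorem 1.1 as $\langle T(f_1,f_2),f_3\rangle=C\int U_\tau(f_1,f_2,f_3)\,d\mu(\tau)$, where $\mu$ is a probability measure on the parameters $\tau=(\omega,k,k',\nu)$. With $H_{i,\tau}$ attached to $U_\tau$ by Proposition 6.1, set
$$\mathbf H_if=\Big(\int(H_{i,\tau}f)^3\,d\mu(\tau)\Big)^{1/3}.$$
By Fubini's theorem, $\mathbf H_i$ is bounded on $L^3(w)$ for $w\in A_3$. By (F3), it is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$. The input functions below are bounded with compact support.

**7.1. Proposition.** *For $0<r<\infty$ and $w\in A_\infty(\mathbb R^n\times\mathbb R^m)$,*
$$\|T(f_1,f_2)\|_{L^r(w)}\lesssim\|\mathbf H_1f_1\cdot\mathbf H_2f_2\|_{L^r(w)} .$$

*Proof.* Choose $\sigma>\max(r,1)$ with $w\in A_\sigma$. Put $\Theta=\mathbf H_1f_1\cdot\mathbf H_2f_2$, $\Omega=\{\Theta>\lambda\}$ and $\widetilde\Omega=\{M1_\Omega>1/2\}$. Let $f_3$ vanish on $\widetilde\Omega$. A top rectangle with $|R\cap\Omega|>|R|/2$ lies in $\widetilde\Omega$, so it contributes nothing. Proposition 6.1 with $X=\Omega^c$, followed by Hölder's inequality in $\tau$, gives
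$$|\langle T(f_1,f_2),f_3\rangle|\lesssim\int_{\Omega^c}\Theta\,\mathbf H_3f_3\lesssim\|1_{\Omega^c}\Theta\|_{L^\sigma(w)}\|f_3\|_{L^{\sigma'}(w^{1-\sigma'})} .$$
By duality, this bounds $T(f_1,f_2)$ in $L^\sigma(w)$ outside $\widetilde\Omega$. Since $w(\widetilde\Omega)\lesssim w(\Omega)$ by (F1), Chebyshev's inequality yields
$$w\{|T(f_1,f_2)|>\lambda\}\lesssim w\{\Theta>\lambda\}+\lambda^{-\sigma}\int_{\{\Theta\le\lambda\}}\Theta^\sigma w .$$
Multiply by $\lambda^{r-1}$ and integrate over $\lambda>0$. ∎

*Proof of Theorem 1.2, parts 1 and 2.* By Hölder's inequality, $w_1^{r/p}w_2^{r/q}\in A_{\max(p,q)}$. So Proposition 7.1 and Hölder's inequality give part 2, and with it part 1 for finite $p,q$. If $p=\infty$, apply the bound $L^{q'}\times L^q\to L^1$ to the adjoint in the first slot, which is again a CZO. The case $q=\infty$ is symmetric. ∎

The same proof applies to a single DMO, and to any subsum of one, because Proposition 6.1 concerns moduli. For such $U$ we therefore have
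$$
|U(f_1,f_2,f_3)|\lesssim\prod_i\|f_i\|_{L^{\theta_i}},\qquad1<\theta_i\le\infty,\quad\sum_i1/\theta_i=1.\tag{7.2}
$$
One more lemma is needed for mixed norms with infinite exponents.

**7.3. Lemma.** *Let $\theta_i$ be as in (7.2) and put $\phi_i(x_1)=\|f_i(x_1,\cdot)\|_{L^{\theta_i}(\mathbb R^m)}$. If $\phi_3\le w\in A_\infty(\mathbb R^n)$, then every DMO of complexity $(k,k')$ satisfies*
$$|U(f_1,f_2,f_3)|\lesssim(1+\max k_i)\int_{\mathbb R^n}M\phi_1\,M\phi_2\,w .$$

*Proof.* Let $U_K$ collect the terms whose first top cube is $K$. If the first family is a shift family, then
$$
|U_K(f_1,f_2,f_3)|\lesssim|K|\prod_i\langle\phi_i\rangle_K.\tag{7.4}
$$
Indeed, fix $\iota$. Attach the coefficients $a_{\iota,\jmath}/N_\iota$ to a single shift index all of whose cubes equal $[0,1)^n$, and apply (7.2) to this DMO. It follows that the sum over $\jmath$ is
$$\lesssim N_\iota\prod_i\|\langle f_i,\varphi^i_\iota\rangle_1\|_{L^{\theta_i}}\le|K|^{-2}\prod_i\int_{I_i}\phi_i.$$
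Summing over the $I_i$ gives (7.4).

By absolute convergence we may assume that only finitely many $K$ occur. Given a dyadic cube $Q$, consider the maximal $S\subset Q$ with $\langle\phi_i\rangle_S>6\langle\phi_i\rangle_Q$ for some $i$. Then $Y_Q=Q\setminus\bigcup S$ has $|Y_Q|\ge|Q|/2$. Let $U^Q$ be the sum of $U_K$ over those $K\subset Q$ that lie in no $S$. Write
$$1_Qf_i=g_i+\sum_Sb_{i,S},\qquad b_{i,S}=1_S\big(f_i-\langle f_i\rangle_{S,1}\big).$$
Then $\|g_i(x_1,\cdot)\|_{L^{\theta_i}}\lesssim\langle\phi_i\rangle_Q1_Q(x_1)$, so (7.2) gives $|U^Q(g)|\lesssim|Q|\prod_i\langle\phi_i\rangle_Q$.

The difference $U^Q(f)-U^Q(g)$ is a sum of three terms. Each has $\sum_Sb_{i,S}$ in one slot $i$, and $f_j$ or $g_j$ in the others. The function $b_{i,S}$ contributes only if $\varphi_\iota^i$ is not constant on $S$, which forces $K\in\{S^{(1)},\dots,S^{(k_i)}\}$. This never happens for a paraproduct family. For a shift family, (7.4) bounds each such contribution by a constant times $\int_S\phi_i\cdot\prod_{j\ne i}\langle\phi_j\rangle_Q$. Thus
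$$|U^Q(f)|\lesssim(1+\max k_i)\,|Q|\prod_i\langle\phi_i\rangle_Q\lesssim(1+\max k_i)\int_{Y_Q}M\phi_1\,M\phi_2\,w,$$
where we used $\int_Q\phi_3\le w(Q)\lesssim w(Y_Q)$. Start from the maximal cubes $K$ and iterate with the cubes $S$ in place of $Q$. The resulting sets $Y_Q$ are disjoint, and the lemma follows. ∎

*Proof of Theorem 1.2, part 3.* Put $h(x_1)=\|T(f_1,f_2)(x_1,\cdot)\|_{L^{r_2}}$.

Suppose that $r_2<1$, so that all the exponents are finite. Apply Proposition 7.1 with $r=r_2$ and weights depending only on $x_1$. Then (F4) and Hölder's inequality give
$$\|h\|_{L^{r_1}}\lesssim\|\mathbf H_1f_1\|_{L^{p_1}(L^{p_2})}\|\mathbf H_2f_2\|_{L^{q_1}(L^{q_2})}.$$
The $\mathbf H_i$ are bounded on these spaces, by their weighted bounds and (F3) in the variable $x_1$.

Suppose that $r_2\ge1$. Use Lemma 7.3 with $(\theta_1,\theta_2,\theta_3)=(p_2,q_2,r_2')$, sum by Theorem 1.1, and take the supremum over $f_3$ with $\phi_3\le w$. This gives $\int hw\lesssim\int M\phi_1M\phi_2\,w$ for all $w\in A_\infty(\mathbb R^n)$. By (F4),
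$$\|h\|_{L^{r_1}}\lesssim\|M\phi_1\,M\phi_2\|_{L^{r_1}}\lesssim\|\phi_1\|_{L^{p_1}}\|\phi_2\|_{L^{q_1}},$$
and here infinite exponents are allowed. ∎
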